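\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\Ql{\bar{\mathbb Q}_\ell}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Ranks in $\ZZ_p$-extensions of function fields]{On the growth of Mordell--Weil ranks in\\ $\ZZ_p$-extensions of function fields}
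\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Mazur's growth formula for ranks in $\ZZ_p$-extensions has no counterpart at supersingular places in characteristic $p$, even if periodic coefficients are allowed. We treat two cases:
\begin{enumerate}
\item For a constant supersingular elliptic curve over $\FF_{q^2}(t)$, the set of layers where the rank jumps can be prescribed freely, in a $\ZZ_p$-extension ramified at a single place. We compute the rank exactly at every layer.
\item For abelian varieties of odd dimension with suitable imaginary quadratic multiplication, which need not be isotrivial, the parities of the normalized jumps of the analytic rank can be prescribed freely from some layer on.
\end{enumerate}
The main tool in the first case is an exact formula for the mean of central values and central derivatives of $L$-functions over a family of $p$th roots of a given anticyclotomic character.
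\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
In this paper we construct $\ZZ_p$-extensions of function fields along which the rank of an elliptic curve grows in a prescribed, completely irregular way. Let $q$ be a power of a prime $p$ (possibly $p=2$) and let $K$ be a global field of characteristic $p$. Given a $\ZZ_p$-extension $L/K$ ramified at finitely many places, write $K_n$ for its layer of degree $p^n$.

Suppose an abelian variety $A/K$ has good ordinary reduction at the ramified places. Then Tan's control theorem \cite{tan10} gives an integer $a\geq0$ such that
\begin{equation}\label{e:mazur}
\corank_{\ZZ_p}\Sel_{p^\infty}(A/K_n)=a\,p^n+O(1).
\end{equation}
This is the function field version of a theorem of Mazur, who calls $a$ the growth number. We consider the problem of finding what replaces \eqref{e:mazur} when a ramified place is not ordinary. The results known over number fields (see \S\ref{sss:motiv}) suggest a formula of the same shape, with $a$ depending periodically on $n$. We show that there is no such formula.

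Let $E$ be an elliptic curve over $\FF_{q^2}$ whose Frobenius endomorphism is $-q$; equivalently, $|E(\FF_{q^2})|=(q+1)^2$. Such a curve exists for every $q$ and is supersingular \cite[Theorem 4.1]{wat69}. For $q=2$ one can take $y^2+y=x^3$. Let $\varphi$ denote Euler's function.

\begin{theorem}\label{t:main}
Let $K=\FF_{q^2}(t)$ and let $\Sigma$ be any set of positive integers, with $1\notin\Sigma$ if $p=2$. There exists a $\ZZ_p$-extension $L/K$, totally ramified at $\infty$ and unramified elsewhere, such that
\begin{equation}\label{e:main}
\rank_\ZZ E(K_n)=2\sum_{i\in\Sigma,\ i\leq n}\varphi(p^i)\qquad\text{for all } n\geq0.
\end{equation}
Moreover, $L$ can be chosen so that the genus of $K_n$ is $O(p^{2n})$.
\end{theorem}

The restriction for $p=2$ is necessary: $\QQ\otimes E(K_1)$ is a module over a quaternion division algebra, so its dimension cannot be $2$. The Tate--Shafarevich group of $E/K_n$ is finite \cite{mi68}. Hence \eqref{e:main} also gives the corank of $\Sel_{p^\infty}(E/K_n)$.

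Call a sequence $(R_n)$ \emph{regular} if $R_n=a_np^n+o(p^n)$ for some periodic sequence of real numbers $(a_n)$. This is much weaker than \eqref{e:mazur}.

\begin{corollary}\label{c:main}
There are uncountably many $\ZZ_p$-extensions of $\FF_{q^2}(t)$, ramified only at $\infty$, along which the Mordell--Weil ranks and the Selmer coranks of $E$ are not regular. Among them there are extensions with
$$\liminf_n\,p^{-n}\rank_\ZZ E(K_n)=0<\limsup_n\,p^{-n}\rank_\ZZ E(K_n).$$
\end{corollary}

Our second theorem shows that irregular growth is tied neither to rational function fields nor to constant abelian varieties. Let $k$ be any global function field with constant field $\FF_q$. Put $K=k\FF_{q^2}$ and $\Gal(K/k)=\{1,\tau\}$. Consider the following condition on an abelian variety $A/k$.
\vskip5pt
\noindent({\bf U}): \emph{$\dim A$ is odd, and $\QQ\otimes\End(A_K)$ contains an imaginary quadratic field $M\not\subset\QQ(\boldsymbol\mu_{p^\infty})$ (with the same unit element) on which $\tau$ acts as complex conjugation.}
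\vskip5pt
\noindent For example, if $q\equiv2\pmod 3$ then ({\bf U}) holds for the Jacobian of every curve $y^3=f(x)$ with $f\in k[x]$ separable of degree $4$. Write $r_{an}(A/K_n):=\ord_{s=1}L(A/K_n,s)$.

\begin{theorem}\label{t:parity}
Assume {\em({\bf U})}. Let $v$ be a place of $k$ of odd degree and let $\Sigma$ be any set of positive integers. There exists a $\ZZ_p$-extension $L/K$, unramified outside $v$, such that
$$r_{an}(A/K_n)-r_{an}(A/K_{n-1})=2\varphi(p^n)\,r_n,\qquad r_n\in\ZZ,$$
where, for all large $n$, $r_n$ is odd if and only if $n\in\Sigma$. In particular, if $\Sigma$ is not eventually periodic then the sequence $r_{an}(A/K_n)$ is not regular.
\end{theorem}

\subsubsection{Motivation: imaginary quadratic fields}\label{sss:motiv}
Over number fields, formula \eqref{e:mazur} at good ordinary primes comes from \cite{ma72}. For an elliptic curve over $\QQ$ and the $\ZZ_p$-extensions of an imaginary quadratic field, Mazur conjectured that $a$ vanishes unless a root number forces growth in the anticyclotomic direction \cite[\S18]{ma84}. Lei and Sprung extended the conjecture to supersingular primes \cite{ls20}.

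At a supersingular prime the control theorem fails, but the known formulas are still regular. Under hypotheses on the primes above $p$, Iovita and Pollack \cite[\S7]{ip06} describe the Selmer coranks by means of two growth numbers, one for each parity of $n$. The two parities can behave differently. For a curve with complex multiplication and $p$ inert, Greenberg \cite{gr83} observed that the relevant root numbers alternate along the anticyclotomic tower. Together with Rohrlich's non-vanishing theorem \cite{ro84}, this leads to growth at every other layer (see \cite{ah05}).

Our setting is the analogue of Greenberg's, with $\FF_{q^2}(t)/\FF_q(t)$ as the quadratic extension. In both cases the sign depends on the parity of a conductor exponent. In a ramified $\ZZ_p$-extension of a $p$-adic field this exponent is eventually an arithmetic progression in $n$. In characteristic $p$ its parity can be chosen anew at each layer.

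In characteristic $p$, the closest earlier results that we know are of two kinds. Ulmer \cite{ul07} and Pries--Ulmer \cite{pu16} obtain large ranks in Kummer and Artin--Schreier extensions from zeros forced by self-duality. On the side of upper bounds, the theorem of Davis, Wan and Xiao on Newton slopes \cite{dwx16} implies $\rank E(K_n)=O(p^n)$ in the Artin--Schreier--Witt tower attached to a polynomial. Neither decides whether the growth has to be regular.

Our results do not affect Mazur's conjecture over number fields, and all the zeros we produce are forced by functional equations. We do not know whether a non-isotrivial \emph{elliptic curve} can have irregular growth.

\subsection{A closer look at the proofs}

\subsubsection{Part \ref{part:constant}: the constant supersingular case}
Put $d_0=0$. Call a sequence of positive integers $(d_n)_{n\geq1}$ \emph{admissible} if for every $n\geq1$
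\begin{equation}\label{e:adm}
\text{either}\quad d_n=p\,d_{n-1},\qquad\text{or}\quad d_n>p\,d_{n-1}\ \text{ and }\ p\nmid d_n .
\end{equation}
These are the classical conditions on the upper breaks of a totally ramified $\ZZ_p$-extension of a local field of characteristic $p$. We deduce Theorem \ref{t:main} from a statement in which the breaks are prescribed as well.

\begin{theorem}\label{t:breaks}
There is an absolute constant $D$ with the following property. Let $(d_n)$ be admissible, with $d_2\geq D$ if $p=2$. Then $K=\FF_{q^2}(t)$ has a $\ZZ_p$-extension $L$ whose characters of order $p^n$ have conductor $(d_n+1)\infty$ and such that, for all $n\geq1$,
$$\rank_\ZZ E(K_n)-\rank_\ZZ E(K_{n-1})=\begin{cases}2\varphi(p^n)&\text{if $d_n$ is even,}\\ 0&\text{if $d_n$ is odd.}\end{cases}$$
\end{theorem}

By Tate's theorem, the jump at the $n$th layer is measured by the order of vanishing of one abelian $L$-function at its central point. The lower bound comes from the sign, which we compute in Section \ref{s:sign}. The main point is to exclude all further zeros. The $n$th character must be a $p$th root of the previous one, so it can only be changed by a character of order $p$. In Section \ref{s:mean} we show that this freedom suffices. We average over such changes, and a Wronskian argument shows that no off-diagonal term appears up to the middle coefficient of the $L$-function. This gives an exact formula for the mean, from which we see that the mean is not zero.

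Isolating the contribution of the ideals that come from the base field is the method used for Hecke characters in \cite{mr82,ro84,my00}. The description of our characters through leading coefficients of polynomials goes back to Hayes \cite{ha65}. Orthogonality in families of Artin--Schreier characters was exploited by Entin \cite{en12}, and moments in such families are computed in \cite{fjl24}.

\subsubsection{Part \ref{part:general}: the case of an arbitrary base}
The proof of Theorem \ref{t:parity} uses only signs. Frobenius exchanges two maximal isotropic subspaces of a cohomology group, and their dimension gives the order of vanishing modulo $2$. This is the simplest case of the linear algebra of \cite{ul07}. We combine it with the freedom in the choice of conductors.

\section{Settings}\label{s:setting}

Here we fix notation and describe the characters used in both parts. All characters are continuous and take values in $\CC^\times$.

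\subsection{The local anticyclotomic group}\label{su:local}
Let $a\mapsto\bar a$ be the non-trivial automorphism of $\FF_{q^2}/\FF_q$. It acts on polynomials and power series through their coefficients. For $i\geq1$ put
$$U_i:=1+z^i\FF_{q^2}[[z]],\qquad U:=U_1,\qquad U^+:=1+z\FF_q[[z]],\qquad G:=U/U^+ .$$
Let $G_i$ be the image of $U_i$ in the pro-$p$ group $G$. Then $\bigcap_iG_i=1$, and taking the coefficient of $z^i$ gives an isomorphism
\begin{equation}\label{e:graded}
G_i/G_{i+1}\simeq\FF_{q^2}/\FF_q .
\end{equation}
The \emph{level} of an element $x\neq1$ of $G$ is the largest $i$ with $x\in G_i$. The \emph{depth} of a character $\chi$ of $G$ is the least $d\geq0$ with $\chi(G_{d+1})=1$. We also regard $\chi$ as a character of $U$.

\begin{lemma}\label{l:level}
If $x\in G$ has level $i$, then $x^p$ has level $pi$.
\end{lemma}

\begin{proof}
Represent $x$ by $1+az^i+\cdots$ with $a\notin\FF_q$. Then $x^p$ is represented by $1+a^pz^{pi}+\cdots$, and $a^p\notin\FF_q$.
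\end{proof}

\subsection{Roots of characters}

\begin{lemma}\label{l:root}
Let $\chi'$ be a character of $G$ of depth $d'$. Let $d\geq1$ satisfy either $d=pd'$, or $d>pd'$ and $p\nmid d$. Then there is a character $\omega$ of depth $d$ with $\omega^p=\chi'$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:level}, $x^p\in G_{pd'+1}$ implies $x\in G_{d'+1}$. Hence $x^p\mapsto\chi'(x)$ is a well-defined character of the subgroup of $p$th powers in the finite group $G/G_{pd'+1}$. Extend it to a character $\omega_1$ of that group. Then $\omega_1^p=\chi'$. If $d'>0$, then $\omega_1$ is non-trivial on $G_{d'}^{\,p}\subset G_{pd'}$. So $\omega_1$ has depth $pd'$ in all cases, which settles the case $d=pd'$.

If $p\nmid d$, no $p$th power has level $d$. Hence $G_d/G_{d+1}$ injects into $G/G^pG_{d+1}$, and there is a character $\eta$ of order $p$ and depth $d$. When $d>pd'$ we take $\omega=\omega_1\eta$.
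\end{proof}

By a \emph{chain} we mean a sequence of characters $(\chi_n)_{n\geq0}$ of $G$ with $\chi_0=1$, $\chi_1\neq1$ and $\chi_n^p=\chi_{n-1}$. Chains correspond to continuous surjections $\lambda\colon G\to\ZZ_p$ through the formula $\chi_n=\exp(2\pi\sqrt{-1}\,\lambda/p^n)$.

\part{The case of a constant supersingular curve}\label{part:constant}

Throughout this part $K=\FF_{q^2}(t)$ and $z=1/t$.

\section{Ranks and signs}\label{s:sign}

\subsection{The $L$-functions}\label{su:L}
For a monic $g\in\FF_{q^2}[t]$ put $\langle g\rangle:=g/t^{\deg g}\in U$. As $g$ runs through the monic polynomials of degree $i$, the element $\langle g\rangle$ runs once through all polynomials $1+a_1z+\dots+a_iz^i$.

The idele class group of $K$ is the direct product $z^\ZZ\times U\times\prod_{w\neq\infty}\cO_w^\times$. By class field theory its quotient $G$ is the Galois group of an extension $\cK/K$ which is totally ramified at $\infty$ and unramified elsewhere. We normalize the isomorphism so that the Frobenius element at a monic irreducible $g$ is the class of $\langle g\rangle$. Every chain cuts out a $\ZZ_p$-extension of $K$ inside $\cK$.

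A character $\chi$ of depth $d\geq1$ has conductor $(d+1)\infty$. In the variable $T=q^{-2s}$ its $L$-function is
$$L(\chi,T)=\sum_{g\text{ monic}}\chi(\langle g\rangle)\,T^{\deg g}.$$
In each degree $i\geq d$ the elements $\langle g\rangle$ are equidistributed in $U/U_{d+1}$, so $L(\chi,T)$ is a polynomial of degree at most $d-1$. By Weil's Riemann hypothesis for curves, its zeros lie on the circle $|T|=1/q$. We put
$$P_\chi(x):=L(\chi,-x/q)=\sum_{i=0}^{d-1}b_i(\chi)x^i,\qquad r(\chi):=\ord_{x=1}P_\chi(x).$$

\begin{lemma}\label{l:rank}
In the $\ZZ_p$-extension cut out by a chain $(\chi_n)$ we have
$$\rank_\ZZ E(K_n)=2\sum_{i=1}^n\varphi(p^i)\,r(\chi_i).$$
\end{lemma}

\begin{proof}
Let $J_n/\FF_{q^2}$ be the Jacobian of the curve with function field $K_n$. This curve has a rational point above $\infty$, so $E(K_n)\simeq E(\FF_{q^2})\oplus\Hom(J_n,E)$.

Fix a prime $\ell\neq p$. Frobenius is semisimple on the rational Tate module $V_\ell J_n$, and it is the scalar $-q$ on the two-dimensional space $V_\ell E$. By Tate's theorem \cite{ta66}, the rank of $\Hom(J_n,E)$ is therefore twice the multiplicity of $-q$ as an eigenvalue on $V_\ell J_n$.

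The numerator of the zeta function of $K_n$ is $\prod L(\chi,T)$, the product being over the non-trivial characters of $\Gal(K_n/K)$. So this multiplicity is $\sum_{\chi\neq1}r(\chi)$. Finally, the polynomials $P_\chi$ attached to the $\varphi(p^i)$ characters of order $p^i$ are conjugate over $\QQ$, and hence vanish to the same order at $1$.
\end{proof}

\subsection{The sign}
The following is an instance of the theorem of Fr\"ohlich and Queyrut \cite{fq73}. We give a direct proof.

\begin{proposition}\label{p:sign}
Let $\chi$ be a character of $G$ of depth $d\geq1$. Then $P_\chi$ has degree $d-1$ and
\begin{equation}\label{e:fe}
b_{d-1-i}(\chi)=(-1)^{d-1}b_i(\chi)\qquad(0\leq i\leq d-1).
\end{equation}
In particular, $r(\chi)\geq1$ if $d$ is even.
\end{proposition}

\begin{proof}
Let $S$ be the coefficient of $T^{d-1}$ in $L(\chi,T)$. We first show that $S=q^{d-1}$.

Write $c_j(u)$ for the coefficient of $z^j$ in $u$, and put $\psi(a):=\chi(1+az^d)$. Then $\psi$ is a non-trivial additive character of $\FF_{q^2}$ which is trivial on $\FF_q$. Each $u\in U/U_{d+1}$ can be written uniquely as $\langle g\rangle(1+az^d)$ with $\deg g=d-1$, and here $a=c_d(u)$. Thus
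\begin{equation}\label{e:gauss}
q^2S=\sum_{u\in U/U_{d+1}}\chi(u)\,\psi(-c_d(u)).
\end{equation}
Replace $u$ by $uw$, with $w\in U^+$. This does not change $\chi(u)$, while
$$c_d(uw)=c_d(u)+\sum_{j=1}^{d}c_{d-j}(u)\,c_j(w).$$
For $a\in\FF_{q^2}$, the character $\psi$ is trivial on $a\FF_q$ if and only if $a\in\FF_q$. So averaging over $c_1(w),\dots,c_d(w)\in\FF_q$ removes from \eqref{e:gauss} all terms except those with $c_1(u),\dots,c_{d-1}(u)\in\FF_q$. There are $q^{d-1}q^2$ of these. Each equals $1$, because the corresponding $\langle g\rangle$ lies in $U^+$. Hence $S=q^{d-1}$, that is, $b_{d-1}(\chi)=(-1)^{d-1}$.

Since $\langle g\bar g\rangle\in U^+$, we have $\chi(\langle\bar g\rangle)=\chi(\langle g\rangle)^{-1}$. Therefore $P_\chi$ has real coefficients. Its roots lie on the unit circle, so they are permuted by inversion, multiplicities included. It follows that $x^{d-1}P_\chi(1/x)$ is a constant multiple of $P_\chi(x)$. As $b_0(\chi)=1$, the constant is $b_{d-1}(\chi)$.
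\end{proof}

\subsubsection{The leading value}
For $\chi$ of depth $d\geq1$, define
$$\Lambda(\chi):=\begin{cases}P_\chi(1)&\text{if $d$ is odd,}\\ -P_\chi'(1)&\text{if $d$ is even.}\end{cases}$$
If $\Lambda(\chi)\neq0$, then $r(\chi)=0$ for odd $d$ and $r(\chi)=1$ for even $d$.

Put $m:=\lfloor(d-1)/2\rfloor$. By \eqref{e:fe}, $\Lambda(\chi)$ equals $b_m+2\sum_{i<m}b_i$ for odd $d$, and $\sum_{i\leq m}(2m+1-2i)b_i$ for even $d$. Writing $[x^m]$ for the coefficient of $x^m$ in a power series, we get
\begin{equation}\label{e:lead}
\Lambda(\chi)=[x^m]\ \frac{1+x}{(1-x)^{\epsilon}}\,P_\chi(x),\qquad
\epsilon:=\begin{cases}1&\text{if $d$ is odd,}\\2&\text{if $d$ is even.}\end{cases}
\end{equation}

\section{Mean values}\label{s:mean}

In Subsections \ref{su:exact} and \ref{su:nonvan} we fix a character $\omega$ of $G$ of depth $d\geq1$. Put $\chi':=\omega^p$ and $m:=\lfloor(d-1)/2\rfloor$. We average over the finite family
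$$\cF:=\{\omega\eta\;\mid\;\eta\text{ is a character of }G/G^pG_d\}.$$
Every $\chi\in\cF$ has depth $d$ and satisfies $\chi^p=\chi'$.

\subsection{The exact formula}\label{su:exact}
Call a monic $f\in\FF_{q^2}[t]$ \emph{primitive} if it is coprime to $\bar f$. Every monic $g$ is uniquely a product $hg_0$, with $h\in\FF_q[t]$ monic and $g_0$ primitive: namely, $h=\gcd(g,\bar g)$.

\begin{lemma}\label{l:wronski}
Let $g$ be monic of degree at most $m$. The class of $\langle g\rangle$ lies in $G^pG_d$ if and only if $g=hf^p$, with $h\in\FF_q[t]$ monic and $f$ primitive.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, suppose that $u:=\langle g\rangle$ lies in $U^+U^pU_d$. Then $u/\bar u\in U^pU_d$, so the derivative of $u/\bar u$ with respect to $z$ is divisible by $z^{d-1}$. Hence $z^{d-1}$ divides the polynomial $u'\bar u-u\bar u'$. This polynomial has degree at most $2m-1<d-1$, so it is zero.

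Thus $g/\bar g=u/\bar u$ has zero derivative, and is a $p$th power in $K$. Write $g=hg_0$ as above. Then $g_0/\bar g_0$ is a $p$th power and $g_0$ is coprime to $\bar g_0$. Therefore $g_0=f^p$ with $f$ primitive.
\end{proof}

For $j\geq0$ define
\begin{equation}\label{e:rho}
\rho_j:=(-q)^{-pj}\sum_{\substack{f\text{ primitive}\\ \deg f=j}}\chi'(\langle f\rangle).
\end{equation}
Note that $\rho_0=1$. Let $\cM$ denote the mean of $\Lambda(\chi)$ over $\chi\in\cF$.

\begin{proposition}\label{p:mean}
We have
$$\cM=\begin{cases}\displaystyle\sum_{0\leq pj\leq m}\rho_j&\text{if $d$ is odd,}\\[14pt]
\displaystyle\sum_{0\leq pj\leq m}(m+1-pj)\,\rho_j&\text{if $d$ is even.}\end{cases}$$
\end{proposition}

\begin{proof}
The mean of $\chi(\langle g\rangle)$ over $\cF$ is $\omega(\langle g\rangle)$ if the class of $\langle g\rangle$ lies in $G^pG_d$, and is $0$ otherwise. Also, $\omega(\langle hf^p\rangle)=\chi'(\langle f\rangle)$ for monic $h\in\FF_q[t]$. By Lemma \ref{l:wronski} we obtain, modulo $x^{m+1}$,
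$$\frac1{|\cF|}\sum_{\chi\in\cF}P_\chi(x)\equiv\sum_{h}\Big(\frac{-x}q\Big)^{\deg h}\cdot\sum_{j\geq0}\rho_jx^{pj}=\frac1{1+x}\sum_{j\geq0}\rho_jx^{pj}.$$
Here $h$ runs through the monic polynomials of $\FF_q[t]$, of which there are $q^i$ in degree $i$. Now \eqref{e:lead} gives
$$\cM=[x^m]\ (1-x)^{-\epsilon}\sum_{j\geq0}\rho_jx^{pj},$$
which is the stated formula.
\end{proof}

\subsection{Non-vanishing}\label{su:nonvan}

\begin{proposition}\label{p:nonvan}
There is an absolute constant $D$ such that $\cM\neq0$ in each of the following cases:
\begin{enumerate}
\item $p$ is odd;
\item $p=2$ and $\chi'=1$;
\item $p=2$, $\chi'\neq1$ and $d\geq D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There are at most $q^{2j}$ primitive polynomials of degree $j$. Since $p\geq3$, we get $|\rho_j|\leq q^{-j}$, and so $\sum_{j\geq1}|\rho_j|\leq1/(q-1)\leq1/2$. In both formulas of Proposition \ref{p:mean} the weights are positive and $\rho_0=1$ has the largest one. Hence $\cM\neq0$.

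(2) Here $\rho_j\geq0$ for all $j$, so $\cM>0$.

(3) Let $d'\geq1$ be the depth of $\chi'$. Lemma \ref{l:level} gives $d\geq2d'$. Put $N:=m+1$, so that $N\geq d/2\geq d'$.

By the unique factorization $g=hg_0$, the sum of $\chi'(\langle f\rangle)T^{\deg f}$ over primitive $f$ equals $(1-qT)L(\chi',T)$. Therefore
$$F(y):=\sum_{j\geq0}\rho_jy^j=(1-y/q)\,L(\chi',y/q^2)=\prod_{i=1}^{d'}(1-\theta_iy),\qquad|\theta_i|=1/q .$$
We bound the power sums $s_\nu:=\sum_i\theta_i^\nu$ in two ways. First, $|s_\nu|\leq N2^{-\nu}$. Second, the Euler product shows that the coefficient of $T^\nu/\nu$ in $\log L(\chi',T)$ is a sum of $q^{2\nu}$ roots of unity, so that $|s_\nu|\leq1+q^{-\nu}\leq2$. Together these give
$$|s_\nu|\leq(N2^{-\nu})^{2/3}\,2^{1/3}\leq2N^{2/3}\,2^{-2\nu/3}.$$
Hence, for $|y|\leq\sqrt2$,
$$\sum_{\nu\geq1}|s_\nu|\,|y|^\nu\leq B:=cN^{2/3},\qquad c:=2\sum_{\nu\geq1}2^{-\nu/6}.$$
On this disc $\log F(y)=-\sum s_\nu y^\nu/\nu$ and $yF'(y)/F(y)=-\sum s_\nu y^\nu$. Using also Cauchy's estimate on the circle $|y|=\sqrt2$, we deduce
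\begin{equation}\label{e:est}
|F(1)|\geq e^{-B},\qquad|F'(1)|\leq B\,|F(1)|,\qquad|\rho_j|\leq e^B2^{-j/2}.
\end{equation}

Proposition \ref{p:mean} can be rewritten as
$$\cM=\begin{cases}\displaystyle F(1)-\sum_{2j\geq N}\rho_j&\text{if $d$ is odd,}\\[14pt]
\displaystyle NF(1)-2F'(1)+\sum_{2j\geq N}(2j-N)\rho_j&\text{if $d$ is even.}\end{cases}$$
By \eqref{e:est}, in both cases the sum over $2j\geq N$ has absolute value at most $c'e^B2^{-N/4}$, where $c':=\sum_{i\geq0}(i+1)2^{-i/4}$. The remaining part has absolute value at least $e^{-B}$ as soon as $N-2B\geq1$. So $\cM\neq0$ provided that
$$N-2cN^{2/3}\geq1\qquad\text{and}\qquad 2^{N/4}>c'\exp(2cN^{2/3}).$$
Both inequalities hold once $N$ exceeds an absolute constant, and $N\geq d/2$.
\end{proof}

\subsection{Construction of the towers}

\begin{proof}[{\bf Proof of Theorem \ref{t:breaks}}]
Let $D$ be as in Proposition \ref{p:nonvan}. We construct a chain $(\chi_n)$ such that, for all $n\geq1$, $\chi_n$ has depth $d_n$ and $\Lambda(\chi_n)\neq0$.

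Start from $\chi_0=1$ and suppose that $\chi_{n-1}$ has been chosen. By \eqref{e:adm} and Lemma \ref{l:root}, there is a character $\omega$ of depth $d_n$ with $\omega^p=\chi_{n-1}$. Proposition \ref{p:nonvan} applies to $\omega$. Indeed, if $p=2$ we are in case (2) for $n=1$, and in case (3) for $n\geq2$ because $d_n\geq d_2\geq D$. So some member $\chi_n$ of the family $\cF$ has $\Lambda(\chi_n)\neq0$. It has depth $d_n$ and satisfies $\chi_n^p=\chi_{n-1}$.

For this chain $r(\chi_n)=1$ if $d_n$ is even and $r(\chi_n)=0$ if $d_n$ is odd. The theorem follows from Lemma \ref{l:rank}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
We choose an admissible sequence such that $d_n$ is even exactly when $n\in\Sigma$. If $p$ is odd, let $d_1$ be whichever of $1$ and $2$ has the required parity. If $p=2$, let $d_1$ be an odd positive integer with $d_1\geq D$. For $n\geq2$, both $pd_{n-1}$ and $pd_{n-1}+1$ satisfy \eqref{e:adm}, and we let $d_n$ be the one with the required parity.

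Since $E(K)$ is finite, Theorem \ref{t:breaks} gives \eqref{e:main}. By induction $d_n+1\leq(d_1+1)p^{n-1}$. Comparing degrees in the factorization of the zeta function, we see that twice the genus of $K_n$ equals $\sum_{i=1}^n\varphi(p^i)(d_i-1)=O(p^{2n})$.
\end{proof}

\begin{lemma}\label{l:regular}
Let $(R_n)$ be regular, with $R_n-R_{n-1}=2\varphi(p^n)r_n$ and $r_n\in\ZZ$. Then $(r_n)$ is eventually periodic.
\end{lemma}

\begin{proof}
We have $2(p-1)r_n=pa_n-a_{n-1}+o(1)$. If $e$ is a period of $(a_n)$, the integers $r_{n+e}-r_n$ therefore tend to $0$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{c:main}}]
There are uncountably many sets $\Sigma\subset\{2,3,\dots\}$ which are not eventually periodic. By \eqref{e:main} they give distinct extensions, and by Lemma \ref{l:regular} the ranks are not regular in any of them. For the last claim take $\Sigma=\{2^i\mid i\geq1\}$. Then $p^{-n}\rank E(K_n)$ is at least $2(1-1/p)$ for $n=2^i$, and it tends to $0$ along $n=2^i-1$.
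\end{proof}

\part{The case of an arbitrary base}\label{part:general}

We now use the notation of Theorem \ref{t:parity}. Let $C/\FF_q$ be the smooth projective curve with function field $k$, and let $\delta$ be the degree of $v$. Since $\delta$ is odd, $v$ is inert in $K$, and we denote the place above it by $v$ as well.

\section{Parities of analytic ranks}

\subsection{Dihedral towers}
Call a $\ZZ_p$-extension $L/K$ \emph{dihedral} if $L/k$ is Galois and $\tau$ acts on $\Gal(L/K)$ by inversion. In that case every lift of $\tau$ to $L$ has order $2$, because its square is an element of $\Gal(L/K)\simeq\ZZ_p$ fixed by inversion.

\begin{lemma}\label{l:tower}
Let $(\varepsilon_n)$ be any sequence in $\ZZ/2\ZZ$. There is a dihedral $\ZZ_p$-extension $L/K$, unramified outside $v$, with the following property. If $f_n$ is the conductor exponent at $v$ of its characters of order $p^n$, then $f_n\to\infty$, and $f_n\equiv\varepsilon_n\pmod2$ for all large $n$.
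\end{lemma}

\begin{proof}
Write $k_v=\FF_{q^\delta}((z))$ and $K_v=\FF_{q^{2\delta}}((z))$. Let $G$ be the group of \S\ref{su:local}, with $q^\delta$ in place of $q$. Let $\pr\colon K_v^\times\to G$ be the projection which kills $z$ and the constants. It kills $k_v^\times$.

The subgroup $I:=K^\times\AA_k^\times\prod_w\cO_w^\times$ of $\AA_K^\times$ has finite index $h$, by the finiteness of the class number. For $x\in K^\times$, $y\in\AA_k^\times$ and $u\in\prod_w\cO_w^\times$, put $\theta_0(xyu):=\pr(u_v)$. This is well defined. Indeed, if $xyu=1$ then $x/x^\tau$ has trivial divisor, so it is an element of $\FF_{q^2}^\times$ of norm $1$. By Hilbert's Theorem 90, $x\in\FF_{q^2}^\times k^\times$, and therefore $\pr(u_v)=1$.

Define $\theta\colon\AA_K^\times\to G$ by $\theta(\alpha):=\theta_0(\alpha^h)$. This continuous homomorphism is trivial on $K^\times\AA_k^\times\prod_{w\neq v}\cO_w^\times$, and it equals $\pr^h$ on $\cO_v^\times$.

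Let $p^e$ be the exact power of $p$ dividing $h$. Consider a chain $(\chi_i)$ with depths $d_i$, and the corresponding surjection $\lambda\colon G\to\ZZ_p$. The image of $\lambda\theta$ contains $p^e\ZZ_p$. So it equals $p^b\ZZ_p$, where $0\leq b\leq e$ and $b$ depends only on $\chi_e$. By class field theory $p^{-b}\lambda\theta$ defines a $\ZZ_p$-extension $L/K$ unramified outside $v$. It is dihedral, since $\theta(\alpha\alpha^\tau)=1$ for every idele $\alpha$. On $\cO_v^\times$ the map $p^{-b}\lambda\theta$ is a unit multiple of $p^{e-b}\lambda\circ\pr$. Hence
$$f_n=d_{n-e+b}+1\qquad\text{for } n>e-b .$$

Now use Lemma \ref{l:root} to choose $\chi_1,\dots,\chi_{e+1}$ in any way. This fixes $b$. Continue the chain with $d_i\in\{pd_{i-1},\,pd_{i-1}+1\}$, taking at each step the value which gives $f_{i+e-b}$ the required parity.
\end{proof}

\subsection{The twisted $L$-functions}\label{su:twisted}
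Assume ({\bf U}) and put $g:=\dim A$. Fix a prime $\ell\neq p$ and an isomorphism $\Ql\simeq\CC$. Let $V:=V_\ell A\otimes\Ql(-1)$. We form $L$-functions with geometric Frobenius elements, so that $L(A/K,s)$ is the $L$-function of $V$ over $K$.

Choose $\alpha\in M\cap\End(A_K)$ with $\alpha^2=-\Delta$, where $\Delta$ is a positive integer. Let $V_1$, $V_2$ be the eigenspaces of $\alpha$ on $V$. They are stable under the absolute Galois group of $K$. Since $\alpha^\tau=-\alpha$, they are exchanged by every lift of $\tau$. In particular both have dimension $g$.

Let $\phi_0$ be a polarization of $A$ over $k$. Then $\phi:=\Delta\phi_0+\alpha^*\phi_0$ is again a polarization over $k$, and $\alpha^*\phi=\Delta\phi$. The Weil pairing of $\phi$ gives a perfect alternating pairing
\begin{equation}\label{e:weil}
V\times V\longrightarrow\Ql(-1),
\end{equation}
equivariant for the absolute Galois group of $k$. Applying $\alpha$ to both arguments multiplies the pairing by $\Delta$, whereas on $V_i\times V_i$ it multiplies it by $-\Delta$. So $V_1$ and $V_2$ are isotropic.

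Let $L/K$ be a dihedral $\ZZ_p$-extension unramified outside $v$. For a finite order character $\chi$ of $\Gal(L/K)$, put
$$r_A(\chi):=\ord_{s=1}L(V_1\otimes\chi,s).$$

\begin{lemma}\label{l:conj}
The integer $r_A(\chi)$ takes the same value $r_n$ for all $\chi$ of order $p^n$, and
$$r_{an}(A/K_n)-r_{an}(A/K_{n-1})=2\varphi(p^n)\,r_n .$$
\end{lemma}

\begin{proof}
At every place, the Frobenius eigenvalues on the inertia invariants of $V_1\otimes\chi$ have weight at most $1$ \cite[1.8.1]{de80}. So removing the Euler factors at $v$ and at the places of bad reduction does not change the order at $s=1$.

At the remaining places, the characteristic polynomials of Frobenius on $V_1$ have coefficients in $M$ \cite[Theorem 2.1.2]{ri76}. The incomplete $L$-function is thus a rational function of $q^{-2s}$ with coefficients in $M(\boldsymbol\mu_{p^n})$. An element $\sigma\in\Gal(M(\boldsymbol\mu_{p^n})/M)$ carries the function attached to $\chi$ to the one attached to $\sigma\circ\chi$. Since $M\not\subset\QQ(\boldsymbol\mu_{p^\infty})$, this Galois group permutes the characters of order $p^n$ transitively. As $s=1$ corresponds to the rational number $q^{-2}$, the first claim follows.

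Conjugation by $\tau$ gives $L(V_2\otimes\chi,s)=L(V_1\otimes\chi^{-1},s)$. The second claim now follows from the factorization of $L(A/K_n,s)$ over the characters of $\Gal(K_n/K)$.
\end{proof}

\begin{proposition}\label{p:parity}
There are integers $f^*$ and $c$, depending only on $A$, $M$ and $v$, with the following property. If $\chi$ has conductor exponent $f\geq f^*$ at $v$, then $r_A(\chi)\equiv f+c\pmod2$.
\end{proposition}

\begin{proof}
Choose $f^*\geq2$ such that $f^*-1$ exceeds all the ramification breaks of $V$ at $v$. For $f\geq f^*$, all breaks of $V_i\otimes\chi^{\pm1}$ at $v$ are then equal to $f-1>0$ \cite[Lemma 1.3]{ka88}.

The representation $\Ind_K^k\chi$ factors through a dihedral group. So it carries an invariant perfect symmetric pairing for which its two lines $\chi$ and $\chi^{-1}$ are isotropic. Consider the subspace
$$W:=(V_1\otimes\chi)\oplus(V_2\otimes\chi^{-1})\subset V\otimes\Ind_K^k\chi .$$
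It is stable under the absolute Galois group of $k$, and $W\simeq\Ind_K^k(V_1\otimes\chi)$. The product of \eqref{e:weil} with the symmetric pairing restricts to a perfect alternating pairing $W\times W\to\Ql(-1)$, for which both summands are isotropic.

View $W$ as a lisse sheaf on a dense open subset of $C$, with inclusion $j$, and put $H:=H^1(C_{\bar\FF_q},j_*W)$. There is no cohomology in degrees $0$ and $2$, because $W$ is totally wildly ramified at $v$. Hence
$$L(V_1\otimes\chi,s)=L(W,s)=\det(1-q^{1-s}\Phi\mid H),$$
where $q\Phi$ is the geometric Frobenius of $\FF_q$.

Poincar\'e duality \cite[V, \S2]{mi80} gives a perfect symmetric pairing $H\times H\to\Ql(-2)$, of which $\Phi$ is an isometry. The decomposition of $W$ gives $H=H_1\oplus H_2$, where $H_1$ and $H_2$ are isotropic and are exchanged by $\Phi$. Put $N:=\dim H_1$.

Choose dual bases of $H_1$ and $H_2$. The isometry exchanging these bases has determinant $(-1)^N$, and an isometry preserving both $H_i$ has determinant $1$. Therefore $\det\Phi=(-1)^N$. The eigenvalues of $\Phi$ other than $\pm1$ come in inverse pairs, so the multiplicity of $-1$ is congruent to $N$ modulo $2$. Since $\dim H$ is even, the same holds for the multiplicity of $1$. Thus $r_A(\chi)\equiv N\pmod2$.

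Finally, let $\kappa$ be the genus of $C$ and let $c$ be the degree over $\FF_{q^2}$ of the prime-to-$v$ part of the Artin conductor of $V_1$. As $\chi$ is unramified outside $v$, the Grothendieck--Ogg--Shafarevich formula \cite[V, \S2]{mi80} gives
$$N=g(2\kappa-2)+g\delta f+c .$$
Both $g$ and $\delta$ are odd, so $N\equiv f+c\pmod 2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:parity}}]
Let $c$ be as in Proposition \ref{p:parity}. Apply Lemma \ref{l:tower} with $\varepsilon_n=c+1$ for $n\in\Sigma$ and $\varepsilon_n=c$ for $n\notin\Sigma$. The first assertion follows from Lemma \ref{l:conj} and Proposition \ref{p:parity}. The second follows from Lemma \ref{l:regular}.
\end{proof}

\subsection{Examples}

\subsubsection{Jacobians of genus three}
Suppose $q\equiv2\pmod3$ and let $f\in k[x]$ be separable of degree $4$. The curve $y^3=f(x)$ has genus $3$. Its automorphism $y\mapsto\zeta_3y$ is defined over $K$ and is inverted by $\tau$. So its Jacobian satisfies ({\bf U}) with $M=\QQ(\sqrt{-3})$.

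Suppose $q\equiv3\pmod4$ and let $f\in k[x]$ be separable of degree $3$ with $f(0)\neq0$. The same argument applies to the curve $y^2=xf(x^2)$, with the automorphism $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ and $M=\QQ(\sqrt{-1})$.

By Torelli's theorem these Jacobians are non-isotrivial whenever the curves are. For them Theorem \ref{t:parity} concerns analytic ranks only; passing to Mordell--Weil ranks would require the conjecture of Birch and Swinnerton-Dyer.

\subsubsection{Constant curves}
Let $A$ be an elliptic curve over $\FF_q$ whose Frobenius endomorphism $\pi$ satisfies $\pi^2=-q$. Then $\QQ\otimes\End(A_K)$ is a definite quaternion algebra, on which $\tau$ acts as conjugation by $\pi$. The elements anticommuting with $\pi$ form a plane, and their squares are the values of a negative definite binary quadratic form over $\QQ$. Such a form represents infinitely many square classes, so ({\bf U}) holds.

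Here the analytic and algebraic ranks agree \cite{mi68}. Hence, for every $k$ and every place $v$ of odd degree, there is a $\ZZ_p$-extension of $K$, unramified outside $v$, along which the Mordell--Weil ranks of $A$ are not regular.

\end{document}
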